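\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Span}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Why Alcoved Polytopes Add in Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Early, K\"uhne and Monin proved that a Minkowski sum of alcoved polytopes is alcoved as soon as the sum of any two of them is. We give a proof that takes a few lines. A polytope is alcoved exactly when the directions of each face, together with the all-ones vector, span a subalgebra of $\R^n$ under coordinatewise multiplication. Pairs then suffice because a product has two factors. We also give a short proof of their second theorem, that the compatibility of two alcoved simplices is decided on sets of at most six coordinates. It involves no enumeration and treats simplices of all dimensions at once.
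\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cH_n\subset\R^n$ be the hyperplane of vectors with coordinate sum zero. A nonempty polyhedron is \emph{alcoved} if it can be cut out of $\cH_n$ by inequalities of the form
\begin{equation}\label{eq:alcoved}
x_i-x_j\le a_{i,j},
\end{equation}
that is, by half-spaces whose normals are \emph{roots} $e_i-e_j$. It need not be full-dimensional. The bounded ones are the alcoved polytopes of Lam and Postnikov~\cite{LP07}, known in tropical geometry as polytropes~\cite{JK10}.

Adding alcoved polytopes can create normals that are not roots. For example, segments in $\cH_4$ with directions $(1,1,-1,-1)$ and $(1,-1,-1,1)$ are alcoved, but their sum is a parallelogram with normal $(1,-1,1,-1)$. Early, K\"uhne and Monin~\cite{EKM25a} call two alcoved polytopes \emph{compatible} if their sum is alcoved, and they study the following question.

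\begin{problem}
Which Minkowski sums of alcoved polytopes are again alcoved?
\end{problem}

\subsection{Earlier work}
Theorems A and B below are due to Early, K\"uhne and Monin~\cite{EKM25a,EKM25b}, and we know of no proofs other than theirs. For Theorem~A they pass to subspaces spanned by roots and encode these by graphs. They then establish a chordality criterion for the intersection of two such subspaces, analyze minimal alternating cycles to handle three, and finish by induction. For Theorem~B they describe intersections of cones spanned by roots, list the cases with $n\le6$, and classify the cyclic orders all of whose steps are $1$ or $3$. Lower-dimensional simplices are handled by a further reduction.

In related work, Moriguchi and Murota~\cite{MM21} describe the inequalities of a sum of two alcoved polyhedra in the language of L-convexity. Qu and Lee~\cite{QL26a,QL26b} study the facet normals of sums of full-dimensional alcoved simplices through the direction spaces of their faces.

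\subsection{Results}
This article gives simpler proofs of both theorems. Section~\ref{sec:algebras} treats the main one, including its extension to unbounded polyhedra \cite[Theorem~2.8]{EKM25a}.

\begin{thmA}
If $P_1,\dots,P_k\subseteq\cH_n$ are alcoved polyhedra and $P_s+P_t$ is alcoved for all $s\ne t$, then $P_1+\dots+P_k$ is alcoved.
\end{thmA}

The idea is visible in the example above, where the offending normal is the coordinatewise product of the two edge directions. We show that being alcoved is a closure condition under this product, and Theorem~A becomes the distributive law. No graphs, cycles or induction are involved.

In Section~\ref{sec:simplices} we recall the alcoved simplex $\Delta_\bS$ of an ordered set partition $\bS$. In Section~\ref{sec:sums} we prove the second theorem.

\begin{thmB}
For ordered set partitions $\bS$ and $\bT$ of $[n]$, the simplices $\Delta_\bS$ and $\Delta_\bT$ are compatible if and only if $\Delta_{\bS|_I}$ and $\Delta_{\bT|_I}$ are compatible for every nonempty $I\subseteq[n]$ with $|I|\le6$.
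\end{thmB}

Here we keep two ideas of~\cite{EKM25a}. Incompatibility is witnessed by an alternating cycle, and such a cycle can be shortened by merging two neighboring segments. The simplification comes from merging in \emph{both} partitions. This determines the shape of a shortest cycle completely, and it yields the forbidden patterns for arbitrary partitions (Corollary~\ref{cor:patterns}).

The proofs use no result of~\cite{EKM25a}. They rely only on elementary facts about polyhedra, which we state where they are needed.

\section{The algebra of a face}\label{sec:algebras}

We multiply vectors in $\R^n$ coordinatewise, so $xy=(x_1y_1,\dots,x_ny_n)$ and the unit is $\one=(1,\dots,1)$. A \emph{subalgebra} is a linear subspace that contains $\one$ and is closed under this product. All faces are nonempty, and a polyhedron is a face of itself.

\begin{definition}
For a nonempty polyhedron $F\subseteq\cH_n$, let
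\[
A(F)=\Span\{x-y: x,y\in F\}+\R\one\subseteq\R^n .
\]
\end{definition}

For $w\in\cH_n$, let $P^w$ be the set of points of $P$ at which $\langle w,\cdot\rangle$ is minimal. The faces of $P$ are the nonempty sets $P^w$. Directly from the definitions,
\begin{equation}\label{eq:additive}
(P+Q)^w=P^w+Q^w\qquad\text{and}\qquad A(F+G)=A(F)+A(G).
\end{equation}

Everything rests on the following characterization.

\begin{proposition}\label{prop:algebra}
A nonempty polyhedron $P\subseteq\cH_n$ is alcoved if and only if $A(F)$ is a subalgebra for every face $F$ of $P$.
\end{proposition}

We first deduce Theorem~A from it.

\begin{proof}[Proof of Theorem A]
Let $F=(P_1+\dots+P_k)^w$ be a face and put $A_s=A(P_s^w)$. By~\eqref{eq:additive} we have
\[
A(F)=A_1+\dots+A_k\qquad\text{and}\qquad A_s+A_t=A\bigl((P_s+P_t)^w\bigr).
\]
By Proposition~\ref{prop:algebra}, each $A_s+A_t$ is a subalgebra, also when $s=t$. So for $x\in A_s$ and $y\in A_t$ we get $xy\in A_s+A_t\subseteq A(F)$. By distributivity, $A(F)$ is a subalgebra. Proposition~\ref{prop:algebra} now shows that the sum is alcoved.
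\end{proof}

The proposition follows from the classical description of the subalgebras of $\R^n$, which is the Stone--Weierstrass theorem for a finite set.

\begin{lemma}\label{lem:SW}
The subalgebras of $\R^n$ are exactly the solution sets of systems of equations of the form $x_i=x_j$.
\end{lemma}

\begin{proof}
Such a solution set is clearly a subalgebra. Conversely, let $A$ be a subalgebra, and write $i\sim j$ if $x_i=x_j$ for all $x\in A$. Fix $i$. For each $j\not\sim i$ choose $y\in A$ with $y_i\ne y_j$. The vector $(y-y_j\one)/(y_i-y_j)\in A$ has entry $1$ at $i$ and entry $0$ at $j$. The product of these vectors over all $j\not\sim i$ is the indicator vector of the class of $i$. Hence $A$ consists of all vectors that are constant on each class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:algebra}]
By Lemma~\ref{lem:SW}, $A(F)$ is a subalgebra if and only if the affine hull of $F$ is cut out of $\cH_n$ by equations of the form $x_i-x_j=c$. We combine this with two basic facts about polyhedra \cite[Chapter~8]{Sch86}.

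First, the affine hull of a face is obtained by turning into equations those defining inequalities that are tight on the face. So if $P$ is defined by inequalities~\eqref{eq:alcoved}, then every $A(F)$ is a subalgebra.

Second, a polyhedron is cut out of its affine hull by one inequality for each facet. Suppose that every $A(F)$ is a subalgebra. Then the affine hull of $P$ is given by equations $x_i-x_j=c$, each of which is a pair of inequalities~\eqref{eq:alcoved}. The affine hull of a facet $F$ is also given by such equations, and one of them fails somewhere on $P$. That equation defines the hyperplane spanned by $F$ inside the affine hull of $P$. So the inequality for $F$ can be taken of the form~\eqref{eq:alcoved}, and $P$ is alcoved.
\end{proof}

This completes the proof of Theorem~A. The following variant is not needed later. It shows that the number two really is the degree of the product.

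\begin{remark}
Say that a polyhedron in $\R^n$ has \emph{type $B$} if it is defined by inequalities with normals $\pm e_i$ and $\pm e_i\pm e_j$. A subspace $V$ is cut out by equations $x_i=0$ and $x_i=\pm x_j$ if and only if it is closed under \emph{triple} products. Indeed, a generic $x\in V$ satisfies only those of these equations that hold on all of $V$. By interpolation with odd polynomials, the odd powers of $x$ span all their common solutions.

Running the proofs above with $\Span\{x-y:x,y\in F\}$ in place of $A(F)$ shows that a sum has type $B$ whenever all subsums with at most three terms do. Here pairs are not enough. Any two segments with directions among $(1,1,1,1)$, $(1,1,-1,-1)$ and $(1,-1,1,-1)$ have a sum of type $B$. The sum of all three spans a hyperplane with normal $(1,-1,-1,1)$.
\end{remark}

\section{Alcoved simplices and their arcs}\label{sec:simplices}

An \emph{ordered set partition} of $[n]$ is a sequence $\bS=(B_1,\dots,B_\ell)$ of disjoint nonempty blocks with union $[n]$. Its restriction $\bS|_I$ is obtained by intersecting the blocks with $I$ and discarding the empty ones. We write $a\le_\bS b$ if the block of $a$ equals or precedes the block of $b$. The \emph{initial segments} of $\bS$ are the sets $B_1\cup\dots\cup B_r$ for $1\le r\le\ell$.

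\begin{definition}[{\cite[Definition~4.1]{EKM25a}}]
The simplex $\Delta_\bS$ consists of the $x\in\cH_n$ that take a constant value $x_{B_r}$ on each block $B_r$ and satisfy
\[
x_{B_1}\ge x_{B_2}\ge\dots\ge x_{B_\ell}\ge x_{B_1}-1 .
\]
\end{definition}

For $J\subseteq[n]$, let $e_J$ be its indicator vector and let $\bar e_J$ be the orthogonal projection of $e_J$ to $\cH_n$. Making all but one of the $\ell$ inequalities tight shows that the vertices of $\Delta_\bS$ are the points $\bar e_J$ for the initial segments $J$. In particular the origin $\bar e_{[n]}$ is a vertex. We record two consequences.
\begin{enumerate}
\item[(S1)] A functional $w\in\cH_n$ is nonnegative on $\Delta_\bS$ if and only if $w(J):=\sum_{i\in J}w_i\ge0$ for all initial segments $J$. This holds for $w=e_a-e_b$ whenever $a\le_\bS b$.
\item[(S2)] \emph{Rotating} $\bS$, that is, moving the blocks of an initial segment $J$ to the end, translates $\Delta_\bS$ by $-\bar e_J$. So a rotation can bring any vertex to the origin.
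\end{enumerate}

Translations affect neither compatibility nor the spaces $A(F)$. We therefore picture the blocks of $\bS$ on a circle.

\begin{definition}
For $a,b\in[n]$, the \emph{arc} $[a,b]_\bS$ is the union of the blocks met when walking forward around the circle from the block of $a$ to the block of $b$, both included. If $a$ and $b$ lie in the same block, the arc is that block.
\end{definition}

Arcs are unchanged by rotation. Two arcs $[a,b]_\bS$ and $[c,d]_\bS$ meet if and only if $a\in[c,d]_\bS$ or $c\in[a,b]_\bS$. So whether they meet depends only on the restriction of $\bS$ to $\{a,b,c,d\}$.

\section{Sums of two alcoved simplices}\label{sec:sums}

Throughout this section, $\bS$ and $\bT$ are ordered set partitions of $[n]$ with blocks of any size.

\subsection{A criterion by cycles}
The next definition and theorem are modeled on \cite[Definition~5.2 and Theorem~5.3]{EKM25a}. A related use of alternating cycles appears in Postnikov's work on root polytopes~\cite{Pos09}.

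\begin{definition}\label{def:violating}
Let $m\ge2$. A sequence $(a_1,b_1,\dots,a_m,b_m)$ in $[n]$, with indices read modulo $m$, is a \emph{violating cycle} of length $2m$ for $(\bS,\bT)$ if
\begin{itemize}
\item the arcs $X_i=[a_i,b_i]_\bS$ are pairwise disjoint, and
\item the arcs $Y_i=[a_{i+1},b_i]_\bT$ are pairwise disjoint.
\end{itemize}
\end{definition}

The $2m$ entries are then distinct, since $a_i=b_j$ would force both $i=j$ and $i=j+1$.

\begin{remark}
The definition differs in two ways from the graph-theoretic one in~\cite{EKM25a}. An arc of $\bS$ may overlap an arc of $\bT$ freely, which makes the notion invariant under restriction. On the other hand, two arcs of the same partition may not share a block. Some condition of this kind is needed: if $\bS=\bT$ has a single block, both simplices are points, although the block may contain many alternating cycles.
\end{remark}

\begin{theorem}\label{thm:criterion}
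The simplices $\Delta_\bS$ and $\Delta_\bT$ are compatible if and only if $(\bS,\bT)$ has no violating cycle.
\end{theorem}

\begin{proof}
Put $P=\Delta_\bS+\Delta_\bT$. Suppose first that there is a violating cycle, and let
\[
w=\sum_{i=1}^m(e_{a_i}-e_{b_i})=\sum_{i=1}^m(e_{a_{i+1}}-e_{b_i}).
\]
Rotate $\bS$ so that $a_1$ lies in its first block. Then $X_1$ is an initial segment, and $a_i\le_\bS b_i$ for all $i$ because the arcs $X_i$ are disjoint. By (S1), $w$ is nonnegative on $\Delta_\bS$. It vanishes at the vertices $0$ and $\bar e_{X_1}$, so $e_{X_1}\in A(\Delta_\bS^w)$. In the same way $e_{Y_1}\in A(\Delta_\bT^w)$. By~\eqref{eq:additive}, both vectors lie in $A(P^w)$, and this space is orthogonal to $w$. However, the only entry of the cycle in $X_1\cap Y_1$ is $b_1$, so
\[
\langle w,e_{X_1}e_{Y_1}\rangle=w(X_1\cap Y_1)=-1 .
\]
Hence $A(P^w)$ is not a subalgebra, and $P$ is not alcoved by Proposition~\ref{prop:algebra}.

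Now suppose that there is no violating cycle. The polytope $P$ is cut out of $\cH_n$ by its supporting inequalities with integer normals $w\in\cH_n$. It therefore suffices to write each of them as a sum of inequalities~\eqref{eq:alcoved} that are valid on $P$. Fix such a $w$. By (S2) we may assume that $w$ attains its minimum on both simplices at the origin. The supporting inequality is then $\langle w,x\rangle\ge0$.

Place $|w_i|$ tokens at each $i\in[n]$, positive or negative according to the sign of $w_i$. We denote a token by its position. An \emph{$\bS$-matching} is a perfect matching of the positive tokens with the negative ones in which every positive token $a$ has a partner $b$ with $a\le_\bS b$. By (S1), each initial segment contains at least as many positive as negative tokens. So we obtain an $\bS$-matching by sorting the tokens of each sign along $\bS$ and pairing them in order. Likewise there is a $\bT$-matching.

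The union of an $\bS$-matching and a $\bT$-matching decomposes into alternating cycles, where a common pair counts as a cycle of length two. Choose the two matchings so that the number of cycles is as large as possible. Let $(a_1,b_1,\dots,a_m,b_m)$ be one of the cycles, with pairs $a_ib_i$ in the $\bS$-matching and $a_{i+1}b_i$ in the $\bT$-matching. Suppose that $[a_i,b_i]_\bS$ and $[a_j,b_j]_\bS$ share an element $c$, where $i\ne j$. Then
\[
a_i\le_\bS c\le_\bS b_j\qquad\text{and}\qquad a_j\le_\bS c\le_\bS b_i .
\]
Exchanging the partners of $a_i$ and $a_j$ gives another $\bS$-matching and splits the cycle in two, contrary to our choice. So the arcs $[a_i,b_i]_\bS$ are pairwise disjoint, and for the same reason so are the arcs $[a_{i+1},b_i]_\bT$. Since there is no violating cycle, $m=1$.

Thus the two matchings coincide, and $w$ is a sum of roots $e_a-e_b$ with $a\le_\bS b$ and $a\le_\bT b$. By (S1), each inequality $x_a-x_b\ge0$ is valid on $P$, and these inequalities add up to $\langle w,x\rangle\ge0$.
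\end{proof}

\subsection{Shortest violating cycles}
The merging step in the next proof is the one used for $\bS$ in the proof of \cite[Theorem~5.5]{EKM25a}. We apply it to $\bT$ as well.

\begin{proposition}\label{prop:shortest}
In a violating cycle of minimal length $2m$, the arcs appear in the cyclic order $X_m,\dots,X_1$ around $\bS$ and in the cyclic order $Y_1,\dots,Y_m$ around $\bT$. Moreover, $m\le3$.
\end{proposition}

\begin{proof}
Let $X_j$ be the next arc after $X_i$ around $\bS$. The merged arc $[a_i,b_j]_\bS$ is disjoint from every $X_h$ with $h\ne i,j$. Consider the shorter sequence
\[
(a_i,b_j,\;a_{j+1},b_{j+1},\;\dots,\;a_{i-1},b_{i-1}).
\]
Its arcs in $\bS$ are $[a_i,b_j]_\bS,X_{j+1},\dots,X_{i-1}$, and its arcs in $\bT$ are $Y_j,\dots,Y_{i-1}$. So it is a violating cycle unless it has only two entries. By minimality, $j=i-1$.

Similarly, let $Y_j$ be the next arc after $Y_i$ around $\bT$. The shorter sequence
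\[
(a_{i+1},b_{i+1},\;\dots,\;a_j,b_j)
\]
has the disjoint arcs $X_{i+1},\dots,X_j$ in $\bS$ and the disjoint arcs $Y_{i+1},\dots,Y_{j-1},[a_{i+1},b_j]_\bT$ in $\bT$. By minimality, $j=i+1$.

Consequently $a_1,\dots,a_m$ lie in distinct blocks of $\bT$ in this cyclic order, and in distinct blocks of $\bS$ in the opposite cyclic order. If $m\ge4$, then
\[
[a_4,a_3]_\bS\cap[a_2,a_1]_\bS=\varnothing\qquad\text{and}\qquad[a_2,a_3]_\bT\cap[a_4,a_1]_\bT=\varnothing .
\]
So $(a_4,a_3,a_2,a_1)$ is a violating cycle of length four, which contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem B]
Whether two arcs meet depends only on the restriction to their endpoints. Hence a sequence in $I$ is a violating cycle for $(\bS|_I,\bT|_I)$ if and only if it is one for $(\bS,\bT)$. By Proposition~\ref{prop:shortest}, the pair $(\bS,\bT)$ therefore has a violating cycle if and only if some restriction with $|I|\le6$ has one. Now apply Theorem~\ref{thm:criterion} to $(\bS,\bT)$ and to these restrictions.
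\end{proof}

Proposition~\ref{prop:shortest} also identifies the obstructions. In an ordered set partition, let $a{:}b$ stand either for the block $\{a,b\}$ or for the two consecutive blocks $\{a\},\{b\}$. The choice is made independently at each occurrence.

\begin{corollary}\label{cor:patterns}
The simplices $\Delta_\bS$ and $\Delta_\bT$ are incompatible if and only if, for some set $I$ of four or six elements, the restrictions are up to rotation
\begin{align*}
\bS|_I&=(a{:}b,\ c{:}d), & \bT|_I&=(c{:}b,\ a{:}d),\qquad\text{or}\\
\bS|_I&=(a{:}b,\ c{:}d,\ e{:}f), & \bT|_I&=(a{:}d,\ e{:}b,\ c{:}f).
\end{align*}
\end{corollary}

\begin{proof}
These patterns have the violating cycles $(a,b,c,d)$ and $(e,f,c,d,a,b)$, respectively. Conversely, name the entries of a shortest violating cycle in this way and let $I$ be the set of these entries. Proposition~\ref{prop:shortest} gives the displayed restrictions. The claim follows from Theorem~\ref{thm:criterion}.
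\end{proof}

When all blocks are singletons, this is the interlacing criterion \cite[Theorem~5.5]{EKM25a}. That criterion lists a second pattern of length six, with $\bT|_I=(c,d,a,b,e,f)$. It is obtained from ours by the relabeling $a\mapsto b\mapsto\dots\mapsto f\mapsto a$ followed by rotations.

\begin{thebibliography}{EKM25b}

\bibitem[EKM25a]{EKM25a}
N.~Early, L.~K\"uhne and L.~Monin, \emph{When alcoved polytopes add}, arXiv:2501.17249 (2025).

\bibitem[EKM25b]{EKM25b}
N.~Early, L.~K\"uhne and L.~Monin, \emph{Minkowski decompositions of alcoved polytopes}, S\'em. Lothar. Combin. \textbf{93B} (2025), Article 158.

\bibitem[JK10]{JK10}
M.~Joswig and K.~Kulas, \emph{Tropical and ordinary convexity combined}, Adv. Geom. \textbf{10} (2010), 333--352.

\bibitem[LP07]{LP07}
T.~Lam and A.~Postnikov, \emph{Alcoved polytopes I}, Discrete Comput. Geom. \textbf{38} (2007), 453--478.

\bibitem[MM21]{MM21}
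S.~Moriguchi and K.~Murota, \emph{Note on the polyhedral description of the Minkowski sum of two L-convex sets}, arXiv:2110.10445 (2021).

\bibitem[Pos09]{Pos09}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem[QL26a]{QL26a}
Y.~Qu and J.~Lee, \emph{On the facets of the Cayley polytope of Stanley's triangulation}, arXiv:2610.35668 (2026).

\bibitem[QL26b]{QL26b}
Y.~Qu and J.~Lee, \emph{Facet normals of Minkowski sums of staircase simplices}, arXiv:2610.35689 (2026).

\bibitem[Sch86]{Sch86}
A.~Schrijver, \emph{Theory of Linear and Integer Programming}, Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
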